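\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\z}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ptl}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Var}{Var}
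\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Generalized Harish-Chandra Witt modules]{Irreducible generalized Harish-Chandra modules over the Witt algebra $W_n^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lie algebra $W_n^+$ of polynomial vector fields contains $\fsl_{n+1}$. We prove that the center of $U(\fsl_{n+1})$ is locally finite on an irreducible $W_n^+$-module if and only if the action factors through Shen's homomorphism $U(W_n^+)\to\K_n^+\otimes U(\gl_n)$, where $\K_n^+$ is the Weyl algebra. We classify these modules in terms of irreducible modules over $\K_n^+\otimes U(\gl_n)$. This determines the irreducible $W_n^+$-modules with finite multiplicities over an arbitrary subalgebra of $\fsl_{n+1}$. The classification of weight modules by Mathieu and Grantcharov--Serganova is the case of the Cartan subalgebra, and is not used in the proof.
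\end{abstract}
\maketitle

\noindent{\em Keywords:} Witt algebra, tensor module, generalized Harish-Chandra module, central character, Weyl algebra

\vskip 5pt
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B35, 17B65, 17B66

\section{Introduction}

Throughout, $\Z_+$ is the set of nonnegative integers and $n\ge1$. Put $A=\C[t_1,\dots,t_n]$, let $W_n^+=\Der(A)$ be the Witt algebra, and let $\K=\K_n^+$ be the Weyl algebra of differential operators on $A$.

The study of irreducible $W_n^+$-modules goes back to Rudakov \cite{R}. A construction of Shen \cite{Sh} gives an algebra homomorphism
$$\pi:U(W_n^+)\longrightarrow \B:=\K\otimes U(\gl_n).$$
So every $\B$-module $Q$ becomes a $W_n^+$-module $F(Q)$. Liu, Lu and Zhao \cite{LLZ} studied the tensor modules $F(P,M)=F(P\otimes M)$ for irreducible $P$ and $M$. They showed that $F(P,M)$ is irreducible unless $M$ is an exterior power $\Lambda^r$ of $\C^n$, and that the exact forms give irreducible modules $L_n(P,r)\subseteq F(P,\Lambda^r)$.

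Which irreducible modules come from $\pi$? For weight modules with finite multiplicities, all of them do. This is due to Mathieu \cite{M} for $n=1$, to Cavaness and Grantcharov \cite{CG} and Xue and L\"u \cite{XL} for bounded multiplicities, and to Grantcharov and Serganova \cite{GS} in general. The last proof relies on the parabolic induction theorem of \cite{PS}. Similar results are known for nonsingular Whittaker modules \cite{ZL} and for modules finitely generated over the Cartan subalgebra \cite{GLLZ}. In each case finiteness is assumed over a particular abelian subalgebra. A module with finite multiplicities over $\gl_n$, $\mathfrak{so}_n$ or a copy of $\fsl_2$, that is, a generalized Harish-Chandra module in the sense of \cite{PZ}, may have infinite-dimensional weight spaces or no weight vectors at all. To our knowledge, such $W_n^+$-modules have not been classified.

We answer the question for all irreducible modules, with no assumption on weights, growth or annihilators. Let $Z$ be the center of the enveloping algebra of the projective subalgebra $\fsl_{n+1}\subset W_n^+$.

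\begin{theorem}\label{main}
The following conditions on an irreducible $W_n^+$-module $Y$ are equivalent.
\begin{itemize}
\item[(1)] $Z$ acts locally finitely on $Y$.
\item[(2)] $Z$ acts on $Y$ by scalars.
\item[(3)] $\ker\pi$ annihilates $Y$.
\item[(4)] $Y$ is isomorphic to one of the following modules:
\begin{itemize}
\item[(a)] the trivial module $\C$;
\item[(b)] $L_n(P,r)$, where $P$ is an irreducible $\K$-module and $1\le r\le n$;
\item[(c)] $F(Q)$, where $Q$ is an irreducible $\B$-module not of the form $P\otimes\Lambda^r$, $0\le r\le n$.
\end{itemize}
\end{itemize}
The modules in {\rm(4)} are irreducible and pairwise non-isomorphic.
\end{theorem}

Condition (1) is automatic if $Y$ has finite multiplicities, or finite length, over any subalgebra of $\fsl_{n+1}$. Thus generalized Harish-Chandra, Gelfand--Tsetlin and Whittaker modules are treated at once, see Corollary \ref{cor}. The theorem reduces their classification to the Noetherian algebra $\B$; we do not attempt to list the irreducible $\B$-modules. Products $P\otimes M$ do not suffice, even for modules that are multiplicity-free over $\gl_n$, see Example 5.3.

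The main point is that (1) implies (3). We regard the three terms of
$$[\xi,x]m=\xi(xm)-x(\xi m)$$
as maps on a triple tensor product. Each of them is finite under the center acting on one pair of factors, and the three pairs are different. A null cone computation shows that the left side is then finite for the pair $(x,m)$ as well (Lemma \ref{three}). This controls the $A$-cover of the module, a tool introduced by Billig and Futorny \cite{BF}. We also use the structure of $A\#U(W_n^+)$ found in \cite{XL}, Kostant's description of Whittaker modules \cite{K}, and a reduction modelled on the derivatives of Bernstein and Zelevinsky \cite{BZ}. Decomposing modules over vector fields by projective central characters is familiar from equivariant quantization \cite{LO}.

Section 2 collects notation and standard facts. Section 3 proves that (1) implies (3). Section 4 completes the classification, and Section 5 contains examples.

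\section{Preliminaries}

The proof requires extensions of scalars. So in Sections 2 and 3 the ground field is an arbitrary algebraically closed field $\kk$ of characteristic $0$. We write $\g=W_n^+$ and $U=U(\g)$. An ideal is \emph{cofinite} if it has finite codimension.

\subsection{The projective subalgebra}
Let $\ptl_i=\ptl/\ptl t_i$ and $\E=\sum_{i=1}^nt_i\ptl_i$. Put $t_0=1$, $\ptl_0=-\E$ and
$$e_{ab}=t_a\ptl_b\in\g,\qquad 0\le a,b\le n.$$
These fields satisfy the relations of the matrix units of $\gl_{n+1}$, and $\sum_a e_{aa}=0$. They span $\fsl_{n+1}$. Those with $b\geq1$ span the affine algebra $\mathfrak{aff}_n$. For $a<b$, the operator $\ad e_{ab}$ is locally nilpotent on $U$.

A $\g$-module $Y$ is called \emph{$Z$-finite} if $Z$ acts locally finitely on it. Then $Y=\bigoplus_\chi Y_\chi$ is the sum of its generalized eigenspaces for the characters $\chi$ of $Z$. We denote the projections by $\pr_\chi$.

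\subsection{Tensor modules}
Let $E_{ij}$ be the matrix units of the factor $\gl_n$ of $\B$, and $I=\sum_iE_{ii}$. Shen's homomorphism is given by
$$\pi(f\ptl_j)=f\ptl_j\otimes1+\sum_i\ptl_i(f)\otimes E_{ij}.$$
Put $J=\ker\pi$. The adjoint module $\g$ is $F(A,(\kk^n)^*)$. Part (1) of the next lemma comes from the proof of \cite[Theorem 3.1]{LLZ}.

\begin{lemma}\label{quad}
Let $f\in A$.
\begin{itemize}
\item[(1)] $f\otimes(\delta_{li}E_{lj}-E_{li}E_{lj})\in\pi(U)$ for all $1\le i,j,l\le n$.
\item[(2)] $\sum_{a,b=0}^n[fe_{ab},[e_{ba},x]]=2(n+1)fx$ for all $x\in\g$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $h(t,s)=\sum_\nu f_\nu(t)g_\nu(s)$ vanishes to second order along $t=s$. Expanding the products gives
\begin{multline*}
\pi\Big(\sum_\nu (f_\nu\ptl_i)(g_\nu\ptl_j)\Big)\\
=\sum_p(\ptl_{s_i}\ptl_{s_p}h)|_{s=t}\otimes E_{pj}+\sum_{p,q}(\ptl_{t_p}\ptl_{s_q}h)|_{s=t}\otimes E_{pi}E_{qj}.
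\end{multline*}
For (1), take $h=\frac12f(s)(t_l-s_l)^2$. For (2), write $s$ for the variables of the second tensor factor. Then
$$\sum_{a,b} e_{ab}\otimes e_{ba}=-\sum_{i,j}(t_i-s_i)(t_j-s_j)\,\ptl_i\otimes\ptl_j,$$
and therefore
$$\pi\Big(\sum_{a,b}(fe_{ab})e_{ba}\Big)=f\otimes\Big(\sum_{i,j}E_{ij}E_{ji}+I^2-(n+1)I\Big).$$
The last factor acts on $(\kk^n)^*$ as $n+1+(n+1)$.
\end{proof}

\subsection{The operator $\theta$}
Modules over the smash product $\bar U=A\#U$ are $\g$-modules with a compatible action of $A$. Let $\g_0\subset\g$ consist of the fields vanishing at the origin. By \cite[Section 3]{XL}, there is an isomorphism $\bar U\cong\K\otimes U(\g_0)$ given by
$$f\mapsto f\otimes 1,\qquad f\ptl_j\mapsto f\ptl_j\otimes1+\sum_{\alpha\ne0}\frac{\ptl^\alpha(f)}{\alpha!}\otimes t^\alpha\ptl_j .$$
It sends the element
$$\theta=\sum_{i=1}^n(e_{ii}-t_i\cdot e_{0i})\in\bar U$$
to $1\otimes\E$. Here the dot is the product in $\bar U$. Hence $\theta$ commutes with $A$ and $\mathfrak{aff}_n$, and $\bar U=\bigoplus_{w\in\Z_+}\bar U_w$, where $\ad\theta=w$ on $\bar U_w$. The projection onto $\bar U_0=\B$ restricts to $\pi$ on $U$. Consequently
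\begin{equation}\label{Jc}
J^c\subseteq\bigoplus_{w\ge c}\bar U_w,\qquad c\in\Z_+.
\end{equation}

\subsection{Associated varieties}
Let $\s$ be a general linear Lie algebra, identified with $\s^*$ by the trace form, and let $Z(\s)$ be the center of $U(\s)$. For a two-sided ideal $\mathfrak a$ of $U(\s)$, let $\Var(\mathfrak a)\subseteq\s$ be the zero set of $\gr\mathfrak a$. It is a closed cone, stable under conjugation, and its dimension is the Gelfand--Kirillov dimension of $U(\s)/\mathfrak a$. Let $\NN$ be the set of nilpotent matrices and $\RR$ the set of matrices of rank at most $1$. The following facts are standard.

\begin{lemma}\label{var}
\begin{itemize}
\item[(1)] $\Var(\mathfrak a)\subseteq\NN$ if and only if $\mathfrak a\cap Z(\s)$ is cofinite in $Z(\s)$.
\item[(2)] If $X,H$ are $\s$-modules and $\dim H<\infty$, then
$$\Var(\Ann(H\otimes X))\subseteq\Var(\Ann X).$$
\end{itemize}
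\end{lemma}

\begin{proof}
The cone $\NN$ is defined by the invariants of positive degree, and taking invariants commutes with $\gr$. This gives (1). For (2), put $\mathfrak a=\Ann X$. The left module $\End(H)\otimes U(\s)/\mathfrak a$ has a good filtration whose graded module is supported on $\Var(\mathfrak a)$. The submodule generated by $1\otimes1$ is $U(\s)/\Ann(H\otimes X)$.
\end{proof}

\section{Annihilators of $Z$-finite modules}

Call a vector $m$ of a $Z$-finite module \emph{good} if for every $\chi$ there is $c\in\Z_+$ such that $\pr_\chi(J^cm)=0$. Since $J^cU=J^c$, the good vectors form a submodule. This section is devoted to the following result.

\begin{theorem}\label{good}
Every nonzero $Z$-finite $\g$-module contains a nonzero good vector. Every irreducible $Z$-finite $\g$-module is annihilated by $J$.
\end{theorem}

We first treat a special class of modules. Fix $0\le k\le n$. For $0\le a\le k$ and $a<b\le n$, put $\psi_{ab}=1$ if $b=a+1\le k$, and $\psi_{ab}=0$ otherwise. A $Z$-finite module has \emph{type $k$} if all these $e_{ab}-\psi_{ab}$ act locally nilpotently on it.

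Through Lemma \ref{typek}, $Y$ is a module of type $k$. Let $\s=\gl_{k+1}$ act on $\g$ and $Y$ by the fields $e_{ab}$ with $a,b\le k$. Put
$$Z'=Z(\s),\qquad A'=\kk[t_1,\dots,t_k],\qquad \n=\spn\{e_{ab}\mid a\le k<b\}.$$
The identity matrix $\mathbf 1\in\s$ acts as $-\E''$, where $\E''=\sum_{j>k}t_j\ptl_j$.

\begin{lemma}\label{levi}
The algebra $Z'$ acts locally finitely on $Y$. For each $\chi$, only finitely many characters of $Z'$ occur in the space of invariants $(Y_\chi)^{\n}$.
\end{lemma}

\begin{proof}
The abelian algebra $\n$ is the nilradical of a parabolic subalgebra of $\gl_{n+1}$ with Levi factor $\s\oplus\gl_{n-k}$. So $Z(\gl_{n+1})$ acts on $Y^\n$ through the Harish-Chandra homomorphism to $Z'\otimes Z(\gl_{n-k})$. The latter algebra is a finite module over the image. This proves the second assertion, and the first one for $Y^\n$.

Let $Y^{(r)}$ be the subspace killed by $\n^r$. These subspaces exhaust $Y$, and $Y^{(r+1)}/Y^{(r)}$ embeds in the $\s$-module $\Hom(S^r\n,Y^\n)$. Now apply Lemma \ref{var}.
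\end{proof}

In particular, every finitely generated $\s$-submodule of $Y$ is killed by a cofinite ideal of $Z'$. We write $\pr_{\chi'}$ for the projection of $Y$ attached to a character $\chi'$ of $Z'$.

For $d\in\Z_+$, let $T_d\subseteq\g$ be the sum of the eigenspaces of $\ad\E''$ with eigenvalues $-1,0,\dots,d$. It is an $\s$-submodule, and a free $A'$-module of finite rank. We have $\g=\bigcup_d T_d$, $[T_d,T_{d'}]\subseteq T_{d+d'}$ and $\fsl_{n+1}\subseteq T_1$.

In the next three lemmas we assume $k\ge1$. We let $T=T_d$, and let $V$ be a finitely generated $\s$-submodule of $Y$.

\begin{lemma}\label{fg}
We have $\Var(\Ann_{U(\s)}T)\subseteq\RR$, and the $\s$-module $T\otimes V$ is finitely generated.
\end{lemma}

\begin{proof}
The algebra $\s$ acts on $T$ by matrix differential operators in $k$ variables, and $\mathbf 1$ satisfies a polynomial equation on $T$. So $\Var(\Ann T)$ is an invariant cone of traceless matrices of dimension at most $2k$. A nonzero conjugacy class in $\fsl_{k+1}$ has dimension at least $2k$. If the class is not nilpotent, the cone over it has larger dimension. If it is nilpotent, equality holds only in rank $1$. This proves the first assertion.

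Write $\s=\uu\oplus\p$, where $\uu=\spn\{e_{10},\dots,e_{k0}\}$ and $\p$ is spanned by the other matrix units.

\medskip\noindent{\bf Claim 1.} $T$ is finitely generated over $U(\uu)$.

If $x\in T$ and $[\E,x]=lx$, then $[t_i\E,x]=l\,t_ix-x(t_i)\E$. So in degree $l$, the operator $\ad(t_i\E)$ is multiplication by $(l-1)t_i$ on $T\cap A\E$, and by $lt_i$ on $T/(T\cap A\E)$. Both are finitely generated graded $A'$-modules, and Claim 1 follows.

\medskip\noindent{\bf Claim 2.} $V$ is finitely generated over $U(\p)$.

This is essentially in \cite{K}. The module $V$ is generated by a finite-dimensional subspace stable under $Z'$ and the $e_{ab}$ with $a<b\le k$. After passing to the quotients of a finite filtration, we may assume that $V$ is generated by one $Z'$-eigenvector on which these $e_{ab}$ act by $\psi_{ab}$. It is then enough to show that $U(\p)Z'$ maps onto
$$G=U(\s)\Big/\sum_{a<b\le k}U(\s)(e_{ab}-\psi_{ab}).$$
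Filter $U(\s)$ by $\deg e_{ab}=a-b+1$. The induced filtration on $G$ is nonnegative, and $\gr G$ is a quotient of $S(\s)/(e_{ab}-\psi_{ab}\mid a<b)$. For $1\le i\le k$, the sum of the principal minors of size $i+1$ is the symbol of an element of $Z'$. In the last ring it equals $\pm e_{i0}$ plus a polynomial in $\p$ and the $e_{j0}$ with $j<i$. So these symbols and $\p$ generate the ring, and Claim 2 follows.

\medskip
The action of $\p$ on $T$ is locally finite. By the two claims, $T=U(\uu)H$ and $V=U(\p)V_0$, where $H$ is a finite-dimensional $\p$-submodule and $\dim V_0<\infty$. Then $T\otimes V=U(\uu)(H\otimes V)$ and $H\otimes V=U(\p)(H\otimes V_0)$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{three}
There is a cofinite ideal $\z\subseteq Z'$ such that $\sum_\nu[\xi,x_\nu]m_\nu=0$ whenever $\xi\in T$ and $\sum_\nu x_\nu\otimes m_\nu\in\z(T\otimes V)$.
\end{lemma}

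\begin{proof}
The space $X=T\otimes T\otimes V$ is a module over $U(\s)^{\otimes3}$. For a nonempty set $S\subseteq\{1,2,3\}$, let $\Delta_S:U(\s)\to U(\s)^{\otimes3}$ be the diagonal map into the factors in $S$. Say that a linear map $\alpha:X\to Y$ has \emph{property $(S,\mathcal V)$} if $\alpha\circ\Delta_S(\mathfrak a)=0$ for some two-sided ideal $\mathfrak a$ with $\Var(\mathfrak a)\subseteq\mathcal V$.

\medskip\noindent{\bf Claim 1.} If $\alpha$ has property $(S,\mathcal V)$, then so does $\alpha\circ r$ for every $r\in U(\s)^{\otimes3}$.

Let $\s$ act through $\Delta_S$, and choose a finite-dimensional $\ad\s$-stable subspace $H$ containing $r$. The map
$$X\to\Hom(H,X/\mathfrak aX),\qquad y\mapsto(h\mapsto hy),$$
is $\s$-linear. The annihilator of its target is the required ideal, by Lemma \ref{var}(2).

\medskip\noindent{\bf Claim 2.} If $\alpha$ has properties $(12,\RR)$, $(13,\NN)$ and $(123,\NN)$, then it has property $(23,\NN)$.

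Every map on $X$ has properties $(1,\RR)$, $(2,\RR)$ and $(3,\NN)$, by Lemmas \ref{levi} and \ref{fg}. Let $\mathfrak r$ be the right ideal of $U(\s)^{\otimes3}$ generated by the six corresponding spaces $\Delta_S(\mathfrak a)$. Then $\alpha\circ\mathfrak r=0$, and $\mathfrak r$ is stable under simultaneous conjugation by $GL_{k+1}$. Any zero $(X_1,X_2,X_3)\in\s^3$ of $\gr\mathfrak r$ satisfies
$$X_1,\ X_2,\ X_1+X_2\in\RR,\qquad X_3,\ X_1+X_3,\ X_1+X_2+X_3\in\NN.$$

We show that every nonempty word in $X_1,X_2,X_3$ has trace zero. After transposing all three matrices if necessary, the rank conditions allow us to write $X_1=v\beta_1$ and $X_2=v\beta_2$, with a column $v$ and rows $\beta_1,\beta_2$. For any row $\beta$,
$$\det(z-X_3-v\beta)=z^{k+1}\Big(1-\sum_{j\ge0}z^{-j-1}\beta X_3^jv\Big).$$
Taking $\beta=\beta_1$ and $\beta=\beta_1+\beta_2$, we get $\beta_iX_3^jv=0$ for $i=1,2$ and all $j\geq0$. The trace of a word involving $X_1$ or $X_2$ is a product of such numbers. The remaining words are powers of $X_3$.

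Traces of words generate the invariants of $GL_{k+1}$ on $\s^3$. So all invariants of positive degree are nilpotent modulo $\gr\mathfrak r$. The algebra of invariants is finitely generated, and taking invariants is exact. Hence $\mathfrak r\cap R$ has finite codimension in $R=(U(\s)^{\otimes3})^{GL_{k+1}}$. Since $\Delta_{23}(Z')\subseteq R$, Claim 2 follows.

\medskip
Now define $\s$-linear maps $\Psi,\Phi,\Phi':X\to Y$ by sending $\xi\otimes x\otimes m$ to $[\xi,x]m$, $\xi(xm)$ and $x(\xi m)$ respectively. Thus $\Psi=\Phi-\Phi'$. By Lemma \ref{fg}, the $\s$-submodules $TV$ and $T_{2d}V$ of $Y$ are finitely generated. So $\Phi$ has property $(23,\NN)$, $\Phi'$ has property $(13,\NN)$, and $\Psi$ has property $(123,\NN)$. As $\Psi$ factors through $T_{2d}\otimes V$, it also has property $(12,\RR)$.

Let $z_1,\dots,z_l$ generate a cofinite ideal $\z_0\subseteq Z'$ with $\Phi\circ\Delta_{23}(\z_0)=0$. Then
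$$\Psi\circ\Delta_{23}(z_i)=-\Phi'\circ\Delta_{23}(z_i).$$
By Claim 1, this map has all three properties required in Claim 2. So $\Psi\circ\Delta_{23}(z_i\z_i)=0$ for some cofinite ideal $\z_i$. Take $\z=\z_0\z_1\cdots\z_l$.
\end{proof}

Following \cite{BF}, consider the $\bar U$-module $N=\g\otimes Y$, where $\g$ acts diagonally and $A$ acts on the first factor. The map
$$\phi:N\to Y,\qquad x\otimes m\mapsto xm,$$
is $\g$-linear. Write $\theta=\theta'+\theta''$, where $\theta'$ is the sum of the terms with $i\le k$.

Let $\vartheta$ be an operator on $N$ and let $\Sigma\subseteq\kk$. We say that a linear map $\alpha:N\to Y$ has \emph{$\vartheta$-spectrum in $\Sigma$} if for each $y\in N$ there is a nonzero polynomial $q$, with all roots in $\Sigma$, such that $\alpha(\kk[\vartheta]q(\vartheta)y)=0$. This is a finiteness condition even for $\Sigma=\kk$.

\begin{lemma}\label{thetaprime}
The map $\phi$ has $\theta'$-spectrum in $\kk$. For every character $\chi'$ of $Z'$, there is a finite set $\Theta(\chi')$ such that $\pr_{\chi'}\phi$ has $\theta'$-spectrum in $\Theta(\chi')-\Z_+$.
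\end{lemma}

\begin{proof}
Every element of $N$ lies in some $T\otimes V$. Put
$$X=(T\otimes V)/\{y\in T\otimes V\mid\phi(A'y)=0\}.$$
This is a module over $A'\#U(\s)$, and $\phi$ induces an $\s$-linear map $X\to Y$.

\medskip\noindent{\bf Claim 1.} A cofinite ideal of $Z'$ annihilates $X$.

Take $\z$ from Lemma \ref{three} for $T_{d+1}$ and $V$, and let $X_1=(T_{d+1}\otimes V)/\z(T_{d+1}\otimes V)$. The map
$$T\otimes V\to\Hom(\fsl_{n+1},X_1),\qquad x\otimes m\mapsto(e\mapsto[e,x]\otimes m),$$
is $\s$-linear. By Lemma \ref{var}, its target is killed by a cofinite ideal of $Z'$. Let $y=\sum_\nu x_\nu\otimes m_\nu$ be in its kernel, and let $f\in A'$. Since $fe_{ab}\in T_{d+1}$, Lemmas \ref{quad}(2) and \ref{three} give
$$2(n+1)\phi(fy)=\sum_{a,b=0}^n\sum_\nu[fe_{ab},[e_{ba},x_\nu]]m_\nu=0.$$
Claim 1 follows.

\medskip
In the rest of this proof, the indices $a,b,c$ run from $0$ to $k$. Define operators on $X$ by
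$$\eta=\sum_at_a\cdot e_{0a}=\mathbf 1-\theta',\qquad \kappa_b=\sum_at_a\cdot e_{ba}-t_b\cdot\eta.$$
Thus $\kappa_0=0$. These operators commute with $A'$. From $e_{ab}(t_c)=t_a(\delta_{bc}-\delta_{b0}t_c)$ one computes
\begin{equation}\label{rel}
\begin{gathered}
{}[e_{ab},\eta]=\delta_{b0}\kappa_a,\qquad [e_{ab},\kappa_c]=\delta_{bc}\kappa_a-\delta_{b0}(t_a\kappa_c+t_c\kappa_a),\\
[\kappa_a,\kappa_b]=0,\qquad[\theta',\kappa_a]=\kappa_a,\qquad[\Omega,t_a]=2\kappa_a,
\end{gathered}
\end{equation}
where $\Omega=\sum_{a,b}e_{ab}e_{ba}\in Z'$.

\medskip\noindent{\bf Claim 2.} Let $X'$ be a subquotient of $X$ on which all $\kappa_a$ vanish. Then $\theta'$ satisfies a polynomial equation on $X'$. Its eigenvalues on $X'_{\chi'}$ lie in a finite set $\Theta(\chi')$ depending only on $\chi'$.

By (\ref{rel}), $\eta$ commutes with $\s$ on $X'$. For $y\in X'$ we have
$$\sum_ae_{ba}(t_ay)=t_b(\eta+k)y.$$
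The matrix $(e_{ba})$ over $U(\s)$ is a root of a monic polynomial $p$ with coefficients in $Z'$, by the characteristic identity \cite{Gr}. Apply this identity to the column $(t_ay)_a$ and take the entry $a=0$. We get $p(\eta+k)y=0$. Together with Claim 1 and $\theta'=\mathbf 1-\eta$, this proves Claim 2.

\medskip
By Claim 1, $\Omega$ satisfies a monic equation on $X$, say of degree $l$. Taking the commutator with $t_a$ a total of $l$ times gives $l!(2\kappa_a)^l=0$. By (\ref{rel}), the spaces $\sum\kappa_{a_1}\cdots\kappa_{a_r}X$, $r\geq 0$, therefore form a finite filtration by submodules. Claim 2 applies to its quotients. So $\theta'$ satisfies a polynomial equation on $X$, which proves the first assertion.

Let $X^\tau$ be the generalized eigenspaces of $\theta'$. By (\ref{rel}), $e_{ab}-\delta_{b0}\kappa_a$ preserves $X^\tau$, and $\kappa_aX^\tau\subseteq X^{\tau+1}$. Hence $X^{\ge\tau}=\bigoplus_{w\in\Z_+}X^{\tau+w}$ is a submodule, and Claim 2 applies to $X^{\ge\tau}/X^{\ge\tau+1}$. So $\chi'$ does not occur in $X^{\ge\tau}$ unless $\tau\in\Theta(\chi')-\Z_+$. For all other $\tau$ we obtain $\pr_{\chi'}\phi(X^\tau)=0$.
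\end{proof}

For $k=0$ we have $\theta'=0$, and Lemma \ref{thetaprime} holds with $\Theta(\chi')=\{0\}$. So we again allow all $k$.

\begin{lemma}\label{typek}
A nonzero module $Y$ of type $k$ contains a nonzero good vector.
\end{lemma}

\begin{proof}
\noindent{\bf Claim 1.} The map $\phi$ has $\theta$-spectrum in $\kk$, and $\pr_{\chi'}\phi$ has $\theta$-spectrum in $\Theta(\chi')-\chi'(\mathbf1)-\Z_+$.

We have $\theta''=-\mathbf 1-\sigma$, where $\sigma=\sum_{j>k}t_j\cdot e_{0j}$. The operators $\theta'$, $\mathbf 1$ and $\sigma$ commute. The operator $\mathbf1$ is locally finite on $N$ by Lemma \ref{levi}. For $j>k$, the operator $e_{0j}=\ptl_j$ is locally nilpotent on $N$. So the Weyl relations show that $\sigma$ is diagonalizable, with eigenvalues in $\Z_+$.

We may thus assume that $y\in N$ is a common generalized eigenvector of $\mathbf1$ and $\sigma$. Apply Lemma \ref{thetaprime} to a basis of the finite-dimensional space $\kk[\theta'']y$. We get $q\neq0$ such that $\phi$ kills $q(\theta')\kk[\theta',\theta'']y$. This space is $\theta$-stable and has finite codimension in $\kk[\theta',\theta'']y$, which proves the first statement.

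The map $\pr_{\chi'}\phi$ kills $\kk[\theta]y$ unless the eigenvalue of $\mathbf 1$ on $y$ is $\chi'(\mathbf1)$. In that case, repeat the argument with a polynomial $q$ whose roots lie in $\Theta(\chi')-\Z_+$. Claim 1 follows.

\medskip
Put $\bar N=N/\{y\mid\phi(\kk[\theta]y)=0\}$. By Claim 1, $\bar N=\bigoplus_\tau\bar N^\tau$ is the sum of the generalized eigenspaces of $\theta$. These are $\mathfrak{aff}_n$-submodules, and $\phi$ is defined on $\bar N$.

\medskip\noindent{\bf Claim 2.} For each character $\chi$ of $Z$ there is a finite set $\Sigma_\chi$ such that $\pr_\chi\phi(\bar N^\tau)=0$ for all $\tau\notin\Sigma_\chi-\Z_+$.

The space $\pr_\chi\phi(\bar N^\tau)$ is stable under $\n\subseteq\mathfrak{aff}_n$. If it is nonzero, it contains a nonzero vector of $(Y_\chi)^\n$. The projections $\pr_\chi$ and $\pr_{\chi'}$ commute. Hence $\pr_{\chi'}\phi(\bar N^\tau)\ne0$ for one of the finitely many $\chi'$ in Lemma \ref{levi}. By Claim 1, $\tau\in\Theta(\chi')-\chi'(\mathbf 1)-\Z_+$. This proves Claim 2.

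\medskip
If $\phi=0$, then $Y$ is trivial and $JY=0$. Otherwise take $m=\phi(y)\ne0$. Let $S$ be the finite set of $\tau$ such that $y$ has a nonzero component in $\bar N^\tau$. Let $u\in J^c$, and write $u=\sum_{w\ge c}u_w$ by (\ref{Jc}).

By the Chinese remainder theorem there is a polynomial $r$ with two properties. First, $r(\theta)$ fixes the class of $y$ in $\bar N$. Second, for each of the finitely many $w$ involved, $r(\theta-w)$ projects the class of $u_wy$ to $\bigoplus_{\tau\in S}\bar N^{\tau+w}$. Then
$$um=\phi(u\,r(\theta)y)=\sum_{w\geq c}\phi(r(\theta-w)u_wy)\in\sum_{\tau\in S,\ w\ge c}\phi(\bar N^{\tau+w}).$$
For fixed $\chi$ and large $c$, none of these numbers $\tau+w$ lies in $\Sigma_\chi-\Z_+$. So $\pr_\chi(J^cm)=0$, and $m$ is good.
\end{proof}

It remains to reduce an arbitrary $Z$-finite module to one of type $k$.

\begin{lemma}\label{loc}
Let $Y\neq0$ be a $Z$-finite module. Suppose that $z=e_{ab}$, with $a<b$, has no eigenvector in $Y$. Let $\gamma$ be an indeterminate and $\kk'$ an algebraic closure of $\kk(\gamma)$. Put
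$$Y_1=Y\otimes\kk(\gamma),\qquad Y_2=Y_1[(z-\gamma)^{-1}]/Y_1,\qquad Y'=Y_2\otimes_{\kk(\gamma)}\kk'.$$
Then $Y'$ is a nonzero $Z$-finite module over $\g\otimes\kk'$ on which $z-\gamma$ is locally nilpotent. If $Y'$ has a nonzero good vector, then so does $Y$.
\end{lemma}

\begin{proof}
The Ore localization exists because $\ad z$ is locally nilpotent, and $z-\gamma$ is injective on $Y_1$. As $Y$ is torsion-free over $\kk[z]$, it embeds in
\begin{equation}\label{fibre}
Y_1/(z-\gamma)Y_1\cong Y\otimes_{\kk[z]}\kk(z).
\end{equation}
So $Y'\ne0$. It is $Z$-finite because $Z$ commutes with $z$.

Take a nonzero good vector of $Y'$. Its coordinates with respect to a basis of $\kk'$ over $\kk(\gamma)$ are good vectors of $Y_2$. Applying a power of $z-\gamma$ to one of them, we find a nonzero good vector killed by $z-\gamma$. By (\ref{fibre}), it is a $\kk(\gamma)$-multiple of $(z-\gamma)^{-1}m$ for some $0\ne m\in Y$.

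Given $\chi$, choose $c$ for this vector. For $u\in J^c$ we have in $Y_2$
$$0=\pr_\chi\big(u(z-\gamma)^{-1}m\big)=\sum_{i\ge0}(z-\gamma)^{-i-1}m_i,$$
where $m_i=\pr_\chi\big((\ad z)^i(u)\,m\big)\in Y$. The last nonzero $m_i$ would lie in $Y\cap(z-\gamma)Y_1=0$. Hence all $m_i$ vanish. In particular $\pr_\chi(um)=0$, so $m$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
In proving the first assertion, we may replace $Y$ by a nonzero submodule, or by the module $Y'$ of Lemma \ref{loc}. We may also twist $Y$ by an element of $GL_n$, since this group fixes $Z$ pointwise and preserves $J$.

We treat the elements $e_{ab}$ with $a<b$ row by row. Let $0\le k\le n$, and suppose that
\begin{equation}\label{rows}
e_{ab}-\delta_{b,a+1}\ \text{ is locally nilpotent whenever } a<k \text{ and } a<b.
\end{equation}
This is vacuous for $k=0$. Take $z=e_{kj}$ for $j=k+1,\dots,n$ in turn. If $z$ has an eigenvalue $\gamma_j$, pass to the generalized eigenspace, which is a $\g$-submodule. Otherwise pass to $Y'$ and put $\gamma_j=\gamma$. In both cases $e_{kj}-\gamma_j$ becomes locally nilpotent.

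We check that passing to $Y'$ preserves the conditions obtained earlier. All earlier elements commute with $z$, except for $x=e_{ak}-\delta_{k,a+1}$ with $a<k$. Here $[x,z]=e_{aj}$ commutes with $x$ and $z$, and it is locally nilpotent by (\ref{rows}). For $m\in Y_1$, the vector $x^l(z-\gamma)^{-r}m$ is a linear combination of the vectors
$$(z-\gamma)^{-r-i}e_{aj}^i\,x^{l-i}m,\qquad 0\le i\le l.$$
All of these vanish for large $l$, as required.

If all $\gamma_j$ are zero, and in particular if $k=n$, we have reached a module of type $k$. Then Lemma \ref{typek} applies. Otherwise a linear change of $t_{k+1},\dots,t_n$ turns $(\gamma_{k+1},\dots,\gamma_n)$ into $(1,0,\dots,0)$ and preserves (\ref{rows}). Now (\ref{rows}) holds for $k+1$, and we continue. This proves the first assertion.

Finally, let $Y$ be irreducible, let $m\ne0$ be good, and choose $\chi$ with $Y_\chi\ne0$. For large $c$, the submodule $J^cY=J^cm$ is killed by $\pr_\chi$. So it is proper, and hence zero. Therefore $JY\neq Y$, that is, $JY=0$.
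\end{proof}

\section{Classification of irreducible $Z$-finite modules}

We return to the field $\C$. For a $\K$-module $P$, put $\Omega^r(P)=F(P,\Lambda^r)$. This is zero unless $0\le r\le n$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\C^n$, and let $\iota_j$ be contraction with the $j$-th dual basis vector. Then $E_{ij}$ acts on $\Lambda^r$ as $\epsilon_i\wedge\iota_j$. The map $d=\sum_i\ptl_i\otimes(\epsilon_i\wedge\cdot)$ satisfies $d^2=0$, and $f\ptl_j$ acts by Cartan's formula
\begin{equation}\label{cartan}
\pi(f\ptl_j)=d\circ f\iota_j+f\iota_j\circ d.
\end{equation}
So $d$ is $\g$-linear. As in \cite{LLZ}, put $L_n(P,r)=d\,\Omega^{r-1}(P)$. Since $d(t_i\omega)-t_id\omega=\epsilon_i\wedge\omega$, we have for $\omega\in\Omega^s(P)$ with $s<n$:
\begin{equation}\label{inj}
d\omega=d(t_1\omega)=\dots=d(t_n\omega)=0\quad\Longrightarrow\quad\omega=0.
\end{equation}

\begin{lemma}\label{forms}
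The modules $L_n(P,r)$, with $P$ irreducible and $1\le r\le n$, are irreducible, nontrivial and pairwise non-isomorphic. If $P_0$ is any $\K$-module, every nontrivial irreducible subquotient of $\Omega^r(P_0)$ is one of them.
\end{lemma}

\begin{proof}
Let $S$ be a $\g$-submodule of $\Omega^s(P_0)$ containing $d\,\Omega^{s-1}(P_0)$, and let $S^\circ$ be its largest $\K$-submodule. The operator $1\otimes E_{ij}=\pi(t_i\ptl_j)-t_i\ptl_j\otimes1$ commutes with $\K$ and maps $S^\circ$ into $S$. So $S^\circ$ is a $\B$-submodule, and $S^\circ=\Omega^s(P_S)$ for a submodule $P_S\subseteq P_0$. By (\ref{cartan}), $A\iota_jdS\subseteq S$. Since $S$ is stable under the $\ptl_i$, we get
\begin{equation}\label{core}
\iota_j\,dS\subseteq S^\circ,\qquad 1\le j\le n.
\end{equation}

Let $P$ be irreducible, and let $\ker d\subsetneq S\subseteq\Omega^{r-1}(P)$. Then $S^\circ\ne0$ by (\ref{core}), so $S=\Omega^{r-1}(P)$. With (\ref{inj}), this shows that $L_n(P,r)$ is irreducible, as in \cite[Theorem 3.5]{LLZ}.

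The contraction map
$$\g\otimes L_n(P,r)\to\Omega^{r-1}(P),\qquad f\ptl_j\otimes\omega\mapsto f\iota_j\omega,$$
is nonzero and commutes with $A$ and $\g$. These generate $\B$, so the map is onto. Its composite with $d$ is the action map $\phi$, so $L_n(P,r)$ is nontrivial. By (\ref{inj}), the kernel of the contraction is $\{y\mid\phi(Ay)=0\}$. Hence $L_n(P,r)$ determines the $\B$-module $P\otimes\Lambda^{r-1}$, and with it $P$ and $r$.

Now let $Y$ be a nontrivial irreducible subquotient of $\Omega^r(P_0)$. The module $d\,\Omega^{r-1}$ is a quotient of $\Omega^{r-1}/d\,\Omega^{r-2}$. So for $s=r$ or $s=r-1$ we can write $Y=S/S'$ with
$$d\,\Omega^{s-1}(P_0)\subseteq S'\subset S\subseteq\Omega^s(P_0).$$
By (\ref{cartan}), $s<n$. By (\ref{cartan}) and (\ref{core}), $\g S\subseteq S^\circ+S'$. Since $\g Y=Y$, we obtain a surjection $\Omega^s(P)\to Y$, where $P=P_S/P_{S'}$. By (\ref{core}) for $S'$, its kernel lies in $\ker d$.

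Let $P'\ne0$ be a submodule of $P$. By (\ref{inj}), $\Omega^s(P')$ is not contained in $\ker d$, so it maps onto $Y$. Thus $\Omega^s(P)=\Omega^s(P')+\ker d$. Then $d$ vanishes on $\Omega^s(P/P')$, and $P'=P$ by (\ref{inj}). So $P$ is irreducible. Finally, $Y$ maps onto $L_n(P,s+1)\ne0$, and is therefore isomorphic to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1), and (4) implies (3). By Theorem \ref{good}, (1) implies (3).

For $z\in Z$, the element $\pi(z)$ commutes with all $\ptl_i\otimes1$, so it lies in $\C[\ptl_1,\dots,\ptl_n]\otimes U(\gl_n)$. It commutes with $\pi(\E)$, so it lies in $1\otimes U(\gl_n)$. It commutes with all $\pi(t_i\ptl_j)$, so it is central in $\B$. By Dixmier's version of Schur's lemma, (3) implies (2).

It remains to classify the irreducible $\pi(U)$-modules. Let $\mathfrak i$ be the ideal of $U(\gl_n)$ generated by all $\delta_{li}E_{lj}-E_{li}E_{lj}$. It kills every $\Lambda^r$. Modulo $\mathfrak i$ we have $E_{ii}^2=E_{ii}$, and $E_{li}^2=0$ for $l\ne i$. So $U(\gl_n)/\mathfrak i$ is finite-dimensional and semisimple, and the weights of its modules lie in $\{0,1\}^n$. Hence
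$$U(\gl_n)/\mathfrak i\cong\bigoplus_{r=0}^n\End(\Lambda^r).$$
Multiply the elements of Lemma \ref{quad}(1) on the left by the $\pi(\ptl_i)$, and then on both sides by the $\pi(t_i\ptl_j)$. This shows that $\pi(U)$ contains the ideal $\mathcal I=\K\otimes\mathfrak i$ of $\B$. The irreducible $\B$-modules killed by $\mathcal I$ are the modules $P\otimes\Lambda^r$.

Let $Y$ be an irreducible $\pi(U)$-module with $\mathcal IY\ne0$. Then $Y=\mathcal IY$, and no nonzero vector is killed by $\mathcal I$. So the rule
$$b\sum_\nu a_\nu m_\nu=\sum_\nu(ba_\nu)m_\nu,\qquad b\in\B,\ a_\nu\in\mathcal I,\ m_\nu\in Y,$$
is well defined, and it is the unique extension of the action to $\B$. Conversely, let $Q$ be an irreducible $\B$-module with $\mathcal IQ\ne0$. Then $\mathcal Im=Q$ for all $m\ne0$, so $F(Q)$ is irreducible. Thus the irreducible $\pi(U)$-modules not killed by $\mathcal I$ are exactly those in (c), without repetition.

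If $\mathcal IY=0$, then $Y$ is a subquotient of $F(\B/\mathcal I)$. This is a finite direct sum of modules $\Omega^r(\K)$, and Lemma \ref{forms} completes the proof.
\end{proof}

Let $R$ be an associative algebra. An $R$-module $Y$ is \emph{admissible} if it is locally finite and $\dim\Hom_R(H,Y)<\infty$ for every finite-dimensional $R$-module $H$. For a Lie algebra $\mathfrak k$ we take $R=U(\mathfrak k)$. When $\mathfrak k$ acts semisimply, this is the usual condition of finite multiplicities.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] Let $R$ be any subalgebra of $U(\fsl_{n+1})$. An irreducible $W_n^+$-module that is admissible over $R$, or of finite length over $R$, is one of the modules in Theorem \ref{main}(4).
\item[(2)] Let $\mathfrak k$ be any Lie subalgebra of $\mathfrak{aff}_n$. The irreducible $\mathfrak k$-admissible $W_n^+$-modules are exactly $\C$, the modules $L_n(P,r)$ in {\rm(b)} with $P$ admissible over $\mathfrak k\subset\K$, and the modules $F(Q)$ in {\rm(c)} with $Q$ admissible over $\pi(\mathfrak k)$.
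\end{itemize}
\end{corollary}

\begin{proof}
(1) The algebra $Z$ acts by $R$-endomorphisms. Suppose that $Y$ is admissible, and let $H\subseteq Y$ be a finite-dimensional $R$-submodule. Then $ZH$ lies in the image of $\Hom_R(H,Y)\otimes H$, so it is finite-dimensional. If instead $Y$ has finite length, then $\End_R(Y)$ is finite-dimensional by Schur's lemma. In both cases $Y$ is $Z$-finite.

(2) We must show that $L_n(P,r)$ is admissible if and only if $P$ is. Admissibility passes to submodules and to tensor products with finite-dimensional modules. Let $H\subset A$ be the space of polynomials of degree at most $1$. There are embeddings of $\mathfrak k$-modules
$$L_n(P,r)\subseteq P\otimes\Lambda^r,\qquad P\otimes\Lambda^{r-1}\hookrightarrow\Hom(H,L_n(P,r)).$$
The second is $\omega\mapsto(f\mapsto d(f\omega))$, which is injective by (\ref{inj}). Since $P$ embeds in $P\otimes\Lambda^{r-1}\otimes(\Lambda^{r-1})^*$, the assertion follows.
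\end{proof}

\section{Examples}

\noindent{\bf Example 5.1.} Let $\mathfrak k=\spn\{t_i\ptl_i\}$, and let $Q$ be an irreducible $\B$-module with finite-dimensional weight spaces for $\pi(\mathfrak k)$. The operators $t_i\ptl_i\otimes1$ preserve these spaces, so they have a common eigenvector. It follows that $Q\cong P\otimes M$ for irreducible weight modules $P$ and $M$, see \cite[Section 3]{XL}. So every nontrivial irreducible weight $W_n^+$-module with finite multiplicities is some $F(P,M)$ or $L_n(P,r)$. This is the main theorem of \cite{GS}.

Corollary \ref{cor}(1) applies equally to the Gelfand--Tsetlin subalgebra $R\subseteq U(\gl_n)$. In that case the ordinary weight spaces may be infinite-dimensional.

\medskip
\noindent{\bf Example 5.2.} Let $\mathfrak k=\spn\{\ptl_i\}$ and $\gamma\in\C^n$. A $\B$-module on which all $\ptl_i-\gamma_i$ are locally nilpotent has the form $P_\gamma\otimes M$. Here $P_\gamma=Ae^{\gamma\cdot t}$, and $M$ is the space of common eigenvectors. So the nontrivial irreducible Whittaker modules with a finite-dimensional space of Whittaker vectors are the $L_n(P_\gamma,r)$, and the $F(P_\gamma,M)$ with $M$ irreducible, finite-dimensional and not an exterior power. For nonsingular $\gamma$ this was proved in \cite{ZL}.

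\medskip
\noindent{\bf Example 5.3.} Let $\mathfrak k=\gl_n$, $n\ge2$ and $\lambda\in\C\setminus\Z$. Take new variables $y_1,\dots,y_n$ and put $h=\sum_it_iy_i$. The Bernstein polynomial of $h$ is $(s+1)(s+n)$. So $\C[t,y,h^{-1}]h^\lambda$ is irreducible over the Weyl algebra in $2n$ variables. Let $Q_\lambda$ be its part of degree $\lambda$ in $y$, and let $1\otimes E_{ij}$ act as $-y_j\,\ptl/\ptl y_i$. These operators and $\K$ generate all operators of degree zero in $y$. Hence $Q_\lambda$ is an irreducible $\B$-module.

The algebra $\pi(\gl_n)$ kills $h$, and under it
$$Q_\lambda=\bigoplus_{a,b\in\Z_+}H_{a,b}\,h^{\lambda-b}.$$
Here $H_{a,b}$ is the space of harmonic polynomials of bidegree $(a,b)$. It is irreducible with highest weight $(a,0,\dots,0,-b)$. On the other hand, $1\otimes E_{12}$ is not locally finite on $h^\lambda$.

If $P\otimes M$ has a nonzero finite-dimensional $\gl_n$-submodule, then so does $M$. So $Q_\lambda$ is not of the form $P\otimes M$. By Theorem \ref{main}, $F(Q_\lambda)$ is an irreducible $W_n^+$-module. It is multiplicity-free over $\gl_n$, its weight spaces are infinite-dimensional, and it is not a subquotient of $F(P,M)$ for any irreducible $P$ and $M$.

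\medskip
\noindent{\bf Example 5.4.} Theorem \ref{main} does not extend to vector fields with Laurent polynomial coefficients. An irreducible Verma module over $\Der\C[t^{\pm1}]$ is $Z$-finite, but the Casimir element of $\fsl_2$ has infinitely many eigenvalues on it.

\end{document}
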